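# A sharp visibility criterion for spherical and quasi-spherical dust collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which initial data make the central singularity of dust collapse visible. No expansion of the data at the centre is assumed, and quasi-spherical Szekeres clouds without any symmetry are included. We introduce the *delay ratio* $\lambda(r)=(t_c(r)-t_c(0))/M(r)$, where $t_c$ is the collapse time and $M$ the mass function. The singularity is naked if $\liminf_{r\to0}\lambda>\lambda_*=13/3+5\sqrt3/2$. It is covered if $\limsup\lambda<\lambda_*$, or if $\liminf\lambda$ lies below an explicit function of $\limsup\lambda$ with values in $[9/4,\lambda_*]$. Both outcomes occur throughout the open region in between. A logarithmic test treats the critical value and completes the classification of power series data. In particular, all regular power series data with zero central density give naked singularities.

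Among spherical data without shell crossing, we also show that the generic outcome changes at the Sobolev index $7/2$. The singularity is generically covered in $H^\sigma$ for $3/2<\sigma\le7/2$, and generically naked for $\sigma>7/2$.

## 1. Introduction

A collapsing dust cloud can form a central singularity from which light escapes [1–3]. Two questions then arise for cosmic censorship: which initial data behave in this way, and how large is the set they form?

One group of works approaches these questions through an algebraic equation for the limiting tangent of a radial null geodesic [4–6]. In this setting Mena, Tavakol and Joshi [7] considered mass and energy functions $M,E$ given by power series, with $rE/M$ bounded. They concluded that naked singularities in general require *centrally homogeneous* data, $M\sim r^3$ and $E\sim r^2$, and they found open sets of coefficients that produce them. Stability was also studied in [8].

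A second group works directly with the differential equation of the rays. Mena and Nolan [9] used barriers to classify marginally bound clouds with $C^3$ density, leaving out one critical value of the third derivative. The result was restated in [10] with that value counted as naked. Other rigorous treatments are [11,12]. Recently Smith [13] described the maximal development of generic smooth data, shell crossings included, and pointed out that the naked singularities need not be stable among non-smooth data. For the scalar field, stability is known to depend on regularity [14,15]. All these classifications of dust data rest on Taylor coefficients at the centre.

Less is known for the quasi-spherical models of Szekeres [16]. Early work such as [17] used radial geodesics. Nolan and Debnath [18] showed that these exist only under axial symmetry, and left the general problem open. Harada and Jhingan [19] used radial null curves instead, for data with a simultaneous big bang and an expansion at the centre.

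The aim here is a criterion that needs no expansion of the data, no ansatz for the geodesics and no symmetry within the Szekeres class. The number $\lambda_*$ below is known from self-similar and power series collapse [1,5,9]. The new results are:

- its validity for all regular data, and the exact extent to which oscillating data can evade it (Proposition 1);
- a test for the critical case (Proposition 2);
- the classification of all regular power series data, including those excluded in [7] (Proposition 3);
- a criterion for Szekeres dipoles that are unbounded at the centre (Proposition 4);
- the regularity at which the generic outcome changes (Proposition 5).

The argument is modelled on the Riccati comparison method of Kneser and Hille [20,21]. The use of barriers follows [9], and that of non-geodesic null curves follows [19].

Section 2 describes the models and Section 3 the conditions on the data. Section 4 contains the results and their proofs, and Section 5 the conclusions.

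## 2. Spherical and quasi-spherical dust collapse

The quasi-spherical dust metric [16,18] is

$$ds^2=-dt^2+\frac{(R'+R\mu')^2}{1+E}\,dr^2+R^2e^{2\mu}d\Omega^2,\qquad e^{-\mu}=\sqrt{1+|\mathbf c|^2}+\mathbf c\cdot\mathbf n .\tag{1}$$

Here $0<r\le r_d$, $\mathbf n\in S^2$, $R=R(t,r)$, $E=E(r)$ and $\mathbf c=\mathbf c(r)\in\mathbb R^3$. A dot denotes $\partial_t$ and a prime $\partial_r$. The choice $\mathbf c=0$ gives the Lemaître–Tolman–Bondi (LTB) metric.

At a given $r$, a conformal map of $S^2$ makes $\mathbf c(r)=0$, and then $\mu'=-\mathbf c'\cdot\mathbf n$. So the values of $\mu'$ on a shell fill a symmetric interval $[-\delta(r),\delta(r)]$.

With $8\pi G=1$, the density and the Kretschmann scalar are

$$\rho=\frac{M'+3M\mu'}{R^2(R'+R\mu')},\qquad \mathcal K=12\Big(\frac M{R^3}-\frac\rho3\Big)^2+\frac53\rho^2\ \ge\ \frac{20}3\frac{M^2}{R^6}.\tag{2}$$

Write $R(0,r)=r$, $\dot R(0,r)=-rh(r)$ and $M=r^3m(r)$, so that $E=r^2(h^2-m)$. The shells obey $\ddot R=-M/2R^2$ and $\dot R=-\sqrt{E+M/R}$. They reach $R=0$ at a time $t_c(r)$, where

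$$t_c-t=\int_0^R\frac{dz}{\sqrt{E+M/z}},\qquad t_c=T(m,h):=\int_0^1\frac{dv}{\sqrt{h^2+m(1/v-1)}} .\tag{3}$$

For $m,h>0$ the function $T$ is analytic and $\partial_hT<0$. It extends analytically across $h=0$, because $\sqrt m\,T=(\pi/2-\alpha-\sin\alpha\cos\alpha)/\cos^3\alpha$ when $h=\sqrt m\sin\alpha$. The apparent horizon is $R=M$.

## 3. Physical constraints

We call the data *regular* if the following conditions hold.

- **(R1)** The functions $m,h,\mathbf c$ are $C^1$ on $(0,r_d]$. Both $m>0$ and $h\ge0$ are bounded, and $M<r$.
- **(R2)** The density is non-negative: $M'\ge3M\delta$.
- **(R3)** Shells do not cross: $R'>R\delta$ for $0\le t<t_c(r)$.
- **(R4)** The derivative $\mathbf c'$ is bounded, and hence so is $\delta$.

Nothing is assumed about derivatives of $m$ or $h$ at the centre, and the central density may vanish. Condition (R1) gives $E=O(r^2)$. Condition (R4) is empty for LTB models. For Szekeres models it is the central regularity condition of [19], and it is dropped in Proposition 4.

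Differentiating (3) gives, for $0<R<r$,

$$R'=|\dot R|\,B(R),\qquad B(R)=t_c'+\frac12\int_0^R\frac{E'z+M'}{z\,(E+M/z)^{3/2}}\,dz .$$

Thus (R3) implies $t_c'\ge0$, and $t_0=\lim_{r\to0}t_c$ exists. It is positive by (R1).

For LTB data obeying (R1) and (R2), the condition $t_c'\ge0$ also implies (R3). Indeed, $B>0$ near $R=r$. If $B(z_0)\le0$ for some $z_0>0$, then $E'z+M'>0$ at some $z_1>z_0$. Since $M'\ge0$, this holds on all of $(0,z_1]$. Hence $B(z_0)>t_c'\ge0$, a contradiction.

A curve *emerges* if $(t,r)\to(t_0,0)$ along it towards the past. The central singularity is *naked* if some causal curve emerges, and *covered* otherwise. As in [7], nakedness thus means local visibility.

**Definition.** The *delay ratio* and its limits are

$$\lambda(r)=\frac{t_c(r)-t_0}{M(r)},\qquad \underline\lambda=\liminf_{r\to0}\lambda,\qquad\overline\lambda=\limsup_{r\to0}\lambda .$$

With $x=\sqrt{R/M}$, equation (3) shows that at every point of the cloud

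$$\lambda=\frac{t-t_0}{M}+\int_0^{x^2}\frac{dz}{\sqrt{E+1/z}} .\tag{4}$$

For bounded $x$ the integral equals $\frac23x^3+O(r^2)$.

## 4. Initial data and the visibility of the singularity

We first reduce the causal problem to a scalar equation. A *ray* is a solution $t(r)$ of

$$\frac{dt}{dr}=\frac{R'+R\nu}{\sqrt{1+E}},\tag{5}$$

where $\nu(r)$ is continuous and $|\nu|\le\delta$. The choice $\nu=\mu'(r,\mathbf n)$ gives a null curve at fixed $\mathbf n$. For $\nu=-\delta$ we call the ray *fast*. In LTB models all rays are radial null geodesics.

**Lemma 1.** *Assume (R1)–(R3).*

*(a) A ray through a point with $t>t_0$, continued to smaller $r$, either meets $t=t_0$ at some $r_0>0$ or emerges. If $R>M$ at one of its points, then $R>M$ at all smaller $r$. On an emerging ray, $R>M$ for small $r$.*

*(b) The fast ray through any point of an emerging causal curve emerges.*

*(c) If the singularity is naked and the metric is $C^2$ for $r>0$, then a null geodesic emerges.*

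**Proof.** (a) Let $\phi>0$ solve $\phi'=\nu\phi$. Along the ray, with $r$ increasing,

$$d(\phi R)=\phi V\,dt,\qquad V=\sqrt{1+E}-\sqrt{E+M/R},\qquad (\phi M)'\ge\tfrac23\phi M'\ge0 .\tag{6}$$

The last relation gives $(\ln\phi M)'\ge\frac23(\ln M)'$, so $\phi M\to0$ as $r\to0$.

Since $V$ is a positive multiple of $R-M$, the function $D=\phi(R-M)$ obeys $dD/dr\le C(r)D$ with $C$ continuous. So $D>0$ is preserved as $r$ decreases. While $R\le M$, the product $\phi R$ does not decrease as $r$ decreases. Hence the ray cannot reach $R=0$ at positive $r$, and $R\le M$ cannot persist down to $r=0$. If the ray never meets $t=t_0$, then $t_0<t<t_c(r)\to t_0$, so it emerges.

(b) Put $N=(R'-R\delta)/\sqrt{1+E}$, which is positive and $C^1$ in $t$. Every causal curve satisfies $N|dr/dt|\le1$. Near a fast ray $t=\Gamma(r)$, the function $\Delta=t-\Gamma(r)$ therefore obeys

$$\frac{d\Delta}{dt}\ge1-\frac{N(\Gamma(r),r)}{N(t,r)}\ge-C|\Delta|$$

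along the curve. By Gronwall's inequality, a future-directed causal curve cannot reach a fast ray from its inner side $\Delta>0$. If the fast ray in the statement met $t=t_0$ at $r_0>0$, the emerging curve would do exactly that.

(c) By (b), $t_c(r)>t_0$ for all $r>0$. So for each $\eta\in(0,r_d]$ there is $t_\eta>t_0$ such that no causal curve crosses the annulus $\eta/2\le r\le\eta$ during $t_0\le t\le t_\eta$.

Take $p$ on an emerging causal curve with $r(p)<r_d/4$ and $t(p)<t_{r_d/2}$. Let $\Gamma$ be the fast ray through $p$, and let $t_0<t_1<t(p)$. While $t\ge t_1$, past-directed causal curves from $p$ stay in

$$\{t_1\le t\le t(p),\ \ \Gamma^{-1}(t)\le r\le r_d/2\}.$$

This is a compact subset of the space-time, since $t_c$ is non-decreasing. By the limit curve lemma [22], $J^-(p)\cap\{t=t_1\}$ is compact. A point $q$ of it with least $r$ is not in $I^-(p)$, so a null geodesic joins $q$ to $p$ [22]. The emerging curve shows that $r(q)\to0$ as $t_1\to t_0$.

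Choose a sequence $t_1\to t_0$ along which the directions of these geodesics at $p$ converge. The limiting null geodesic stays in the compact sets above, so it extends to all $t\in(t_0,t(p)]$. If it had $r>\eta$ at a time before $t_\eta$, the approximating geodesics would cross the annulus. Hence it emerges. $\Box$

The following functions of $x>1$ will be used throughout:

$$L=x^2+2x+2\ln(x-1),\qquad F=L+\tfrac23x^3,\qquad Q=\frac{x^3(2x+1)}{3(x-1)} .$$

Their derivatives are

$$L_x=\frac{2x^2}{x-1},\quad F_x=\frac{2x^3}{x-1},\quad Q_x=\frac{x^2(2x^2-2x-1)}{(x-1)^2},\quad (F-Q)_x=\frac{x^2}{(x-1)^2}.\tag{7}$$

So $F$ is an increasing diffeomorphism onto $\mathbb R$, and $Q$ has a single minimum:

$$x_*=\frac{1+\sqrt3}2,\qquad \lambda_*=Q(x_*)=\frac{13}3+\frac{5\sqrt3}2 .$$

Define $U_*=F(x_*)-\lambda_*$ and, on $\mathbb R^2$,

$$f(U,W)=W-Q\big(F^{-1}(U+W)\big).$$

By (7), $\partial_Wf=1-Q_x/F_x>0$.

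**Lemma 2.** *For regular data, consider a ray on $(r_0,r_1]$, $r_0\ge0$, with $R>M$ and with $t\to t_0$ as $r\to r_0$. Along it there are a non-decreasing function $s=\ln M+O(r)$ and a function $W\ge\frac23x^3$ such that $U=F(x)-W$ satisfies*

$$dU=(W-Q(x))\,ds=f(U,W)\,ds .\tag{8}$$

*If $r_0>0$, then $W=\frac23x^3$ at $r_0$. For every $K$ there are $C_K,r_K>0$, independent of the ray, such that*

$$|W-\lambda|\le C_K\,r\quad\text{whenever } r\le r_K\text{ and }\min(W,\lambda)\le K .\tag{9}$$

**Proof.** Take $\phi=\exp\int_0^r\nu$, which is $1+O(r)$ by (R4). Write $V=\omega\,(1-1/x)$, where

$$\omega=\frac{1+1/x}{\sqrt{1+E}+\sqrt{E+x^{-2}}} .$$

Each square root differs from its value at $E=0$ by at most $\sqrt{|E|}$. Hence $\omega=1+O(r)$ uniformly in $x$. Set

$$s=\ln(\phi M),\qquad Y=\int_{t_0}^t\phi\,\omega\,dt=(t-t_0)(1+O(r)),\qquad W=e^{-s}Y+\tfrac23x^3 .$$

Equation (6) becomes $d(e^sx^2)=(1-1/x)\,dY$, that is,

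$$e^{-s}dY=L_x\,dx+\frac{x^3}{x-1}\,ds .$$

Since $U=L(x)-e^{-s}Y$, we get $dU=\big(e^{-s}Y-\frac{x^3}{x-1}\big)ds$, which is (8).

For small $r$ the integral in (4) is at least $(x^2-1)/\sqrt2$. So either of the bounds $W\le K$ and $\lambda\le K$ bounds both $x$ and $(t-t_0)/M$. Comparing (4) with the definition of $W$ gives (9). $\Box$

No derivative of $E$ or $t_c$ appears in (8), which is why no expansion of the data is needed. We record three consequences.

First,

$$U\le L\big((3W/2)^{1/3}\big).\tag{10}$$

Second, $\partial_Wf>0$ and $ds\ge0$ give a *comparison principle*. If $W\ge w(s)$ and $du/ds\le f(u,w)$, then $U\ge u(s)$ is preserved as $r$ increases. The same holds with all three inequalities reversed.

Third, there are explicit comparison solutions of two kinds. For constant $w=b\ge\lambda_*$, which corresponds to a self-similar cloud, let $x_-\le x_+$ be the roots of $Q=b$, and put $U_\pm=F(x_\pm)-b$. Then $f(\cdot,b)$ is positive between $U_-$ and $U_+$, and negative outside.

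For $w=be^{s_1-s}$, which corresponds to a homogeneous layer, (7) shows that for any $\hat x>1$

$$u=F(\bar x)-w,\qquad 1+2\bar x=(1+2\hat x)(w/b)^{1/3}\tag{11}$$

solves $du/ds=f(u,w)$ as long as $\bar x>1$. This solution tends to $-\infty$ as $\bar x\to1$.

Let $J_b(a)$ be the value of (11) at $w=a\le b$ when $\hat x=x_+$. Define $\Phi(b)$ to be the root $a$ of $J_b(a)=U_-$, that is, of

$$F\Big(\tfrac12\big[(1+2x_+)(a/b)^{1/3}-1\big]\Big)-a=F(x_-)-b .\tag{12}$$

**Lemma 3.** *The function $J_b$ is strictly increasing, and $\Phi$ is well defined and continuous on $[\lambda_*,\infty)$. Moreover $\Phi(\lambda_*)=\lambda_*$, $\ 9/4<\Phi(b)<\lambda_*$ for $b>\lambda_*$, and $\Phi(\infty):=\lim_{b\to\infty}\Phi(b)=9/4$.*

**Proof.** The function

$$S(x)=\frac{Q(x)}{(1+2x)^3}=\frac1{3(4-3x^{-2}-x^{-3})}$$

decreases strictly to $1/12$, and $a=S(x_+)(1+2\bar x)^3$. Hence $a\,dJ_b/da=Q(\bar x)-a>0$ for $1<\bar x<x_+$. So $J_b$ increases from $-\infty$ to $U_+$. This gives existence, uniqueness and continuity of the root, and $\Phi(\lambda_*)=\lambda_*$. Also $a>27/12$, because $\bar x>1$.

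For $b>\lambda_*$ we have $S(x_+)<S(x_*)$, so $\bar x>x_*$ at $a=\lambda_*$. Thus $J_b(\lambda_*)>U_*>U_-$, where the last step uses that $F-Q$ increases. Finally, fix $a>9/4$ and let $b\to\infty$. Then $1+2\bar x\to(12a)^{1/3}>3$, so $J_b(a)$ stays bounded, while $U_-\to-\infty$. $\Box$

We can now state the main result.

**Proposition 1.** *Consider LTB or Szekeres collapse from regular data.*

*(i) If $\underline\lambda>\lambda_*$, the singularity is naked. In every direction $\mathbf n$ there is an emerging null curve on which $\mathcal K$ is unbounded.*

*(ii) If the singularity is naked, then $\overline\lambda\ge\lambda_*$ and $\underline\lambda\ge\Phi(\overline\lambda)\ge9/4$.*

*(iii) Let $\Phi(b)<a<\lambda_*<b<\infty$. Among LTB data with $E=0$, continuous positive density and $(\underline\lambda,\overline\lambda)=(a,b)$, both naked and covered singularities occur.*

**Proof.** (i) Put $w=\lambda_*$ and $u=U_*$. By (9), for small $r_1$ we have $W\ge w$ on every ray of Lemma 2. Apart from this, we use only that $u$ and $w$ are bounded, and that for $r\le r_1$

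$$\lambda\ge6,\qquad w\ge6,\qquad u\le L(2),\qquad du/ds\le f(u,w).\tag{13}$$

Choose $x_0\in(1,2)$ with $F(x_0)<\inf(u+w)$. By (4), the point of the shell $r_1$ with $x=x_0$ has $t>t_0$. Follow the ray with $\nu=\mu'(r,\mathbf n)$ backwards from this point.

Suppose it meets $t=t_0$ at $r_0>0$. There $\frac23x^3=W\ge6$, so $x>2$ and $U=L(x)>u$. Comparison gives $F(x_0)=U+W\ge u+w$ at $r_1$, a contradiction. By Lemma 1 the ray emerges.

The same comparison shows that $U<u$ along the whole ray. Suppose that $x\to\infty$ on it as $r\to0$. Then $e^sU=\phi ML(x)-Y\to0$, since $ML(x)=O(R)$. By (8), $d(e^sU)=(F-Q)(x)\,d(e^s)$, and $F-Q\to+\infty$. Integration gives $U\to+\infty$, a contradiction. So $x$ is bounded along a sequence $r\to0$. There $M/R^3=M^{-2}x^{-6}$ diverges, and so does $\mathcal K$ by (2).

(ii) By Lemma 1 there is an emerging ray with $R>M$, to which we apply Lemma 2. Suppose first that $\overline\lambda<\infty$, and fix $b>\overline\lambda$. For small $r$ we have $W\le b$, so $U$ is bounded above by (10). Since $Q\ge\lambda_*$,

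$$\int_r^{r_1}(\lambda_*-W)\,ds\le U(r)-U(r_1)\le C .\tag{14}$$

As $s\to-\infty$ at the centre, this forces $b\ge\lambda_*$. Since $b>\overline\lambda$ was arbitrary, $\overline\lambda\ge\lambda_*$.

Next we claim that

$$U\le U_+\ \text{ for small } r,\qquad \liminf_{r\to0}U\ge U_- .\tag{15}$$

We have $dU\le f(U,b)\,ds$, and $f(\cdot,b)$ is negative and decreasing above $U_+$. If $U>U_+$ at some small $r$, then $U$ would grow at least linearly in $|s|$ towards the centre, contradicting (10).

If instead $U(r)\le U_--\eta$ with $\eta>0$, then $U$ is non-increasing on $[r,r_1]$, and

$$s(r_1)-s(r)\le\int_{-\infty}^{U_--\eta}\frac{dU}{|f(U,b)|}=\int_1^{x_\eta}\frac{F_x\,dx}{Q-b},\qquad x_\eta<x_- .$$

The last integral is finite because $F_x/Q=6/(2x+1)$. So such $r$ cannot be arbitrarily small. This proves (15).

Now let $\underline\lambda<a'<a<b$, and choose an arbitrarily small $r_2$ with $\lambda(r_2)<a'$. Since $t_c$ is non-decreasing, $\lambda(r)\le a'M(r_2)/M(r)$ for $r\le r_2$. Put $w=ae^{s(r_2)-s}$, and take $r_3<r_2$ at which $w=b$. If $r_2$ is small, (9) gives $W\le w$ on $[r_3,r_2]$.

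By (15) and comparison, $U$ lies below the solution (11) with $\hat x=x_+$ on this interval. Since $U$ is finite, $\bar x$ cannot reach $1$, and $U(r_2)\le J_b(a)$. Letting $r_2\to0$ and using (15) gives $J_b(a)\ge U_-$, that is, $a\ge\Phi(b)$. Now let $a\downarrow\underline\lambda$ and $b\downarrow\overline\lambda$.

If $\overline\lambda=\infty$ and $\underline\lambda<\infty$, make the same construction for any $a>\underline\lambda$ and large $b$. At $r_3$, (10) gives $U\le F(\hat x)-b$ with $\hat x=(3b/2)^{1/3}$. Again $\bar x$ cannot reach $1$, so $(1+2\hat x)(a/b)^{1/3}>3$. Letting $b\to\infty$ gives $a\ge9/4$.

(iii) Let $w(s)>0$ be smooth, with $w$ and $w_s$ bounded and $w+w_s\ge0$. Fix $t_0>0$. For small $M$ define LTB data by

$$E=0,\qquad t_c=t_0+Mw(\ln M),\qquad r^3=\tfrac94Mt_c^2 .\tag{16}$$

They are regular, with $\lambda=w(\ln M)$. Their initial density

$$\rho=\frac4{3t_c\,[\,t_c+2M(w+w_s)\,]}\tag{17}$$

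is continuous and positive. In Lemma 2 we now have $\phi=\omega=1$ and $W=w$ exactly. Reversing that calculation, any bounded solution of $dU/ds=f(U,w)$ gives an emerging ray $t=t_c-\frac23Mx^3$, with $x=F^{-1}(U+w)$.

For the naked example, fix $a_0\in(\Phi(b),a)$ and $U_0\in(U_-,J_b(a_0))$. Consider the periodic profile that equals $b$ on an interval of length $\ell$, then decays like $e^{-s}$ to $a_0$, and then jumps back to $b$. For this profile $e^sw$ is non-decreasing. Let $P$ be the period map of $dU/ds=f(U,w)$. As $\ell\to\infty$, $P(U_0)\to J_b(a_0)$, so $P(U_0)>U_0$ for large $\ell$.

A sufficiently fine mollification of $w$ preserves this inequality, the condition $w+w_s\ge0$ and the maximum $b$. It leaves the minimum below $a$. A convex combination with the constant $b$ then makes the minimum equal to $a$, and can only increase $P$. Since $w\le b$, the map $P$ sends $[U_0,U_+]$ into itself. A fixed point gives a periodic solution, so the singularity is naked.

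For the covered example, take $a_0=a$, insert a long interval with $w=a$ before the jump, and mollify. The mean of $w$ is then less than $\lambda_*$, so (14) cannot hold on any emerging ray. $\Box$

By (iii), no criterion based on $\underline\lambda$ and $\overline\lambda$ can improve on (i) and (ii), except possibly on the boundary of the region in (iii). In particular, the constants $\lambda_*$ and $9/4$ are optimal.

When $\lambda$ has a limit, only the value $\lambda_*$ remains undecided. The next result treats it.

**Proposition 2.** *Consider regular data with $r\ln^2M\to0$, and let*

$$\kappa(r)=(\lambda_*-\lambda(r))\ln^2M,\qquad \kappa_*=1+\frac{7\sqrt3}{12}.$$

*The singularity is naked if $\limsup_{r\to0}\kappa(r)<\kappa_*$, and covered if $\liminf_{r\to0}\kappa(r)>\kappa_*$.*

**Proof.** By (7), $Q_{xx}/(2F_x^2)=\sqrt3/(4x_*^4)=1/(4\kappa_*)$ at $x_*$. Therefore

$$f(U_*+\alpha,\lambda_*+\beta)=\beta-\frac{(\alpha+\beta)^2}{4\kappa_*}+O(|\alpha+\beta|^3).\tag{18}$$

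In the first case, (9) gives $W\ge w:=\lambda_*-k/s^2$ for small $r$, with some $k\in(0,\kappa_*)$. Take $u=U_*+2\kappa_*/s$. Then

$$\frac{du}{ds}=-\frac{2\kappa_*}{s^2},\qquad f(u,w)=-\frac{k+\kappa_*}{s^2}+O(|s|^{-3}).$$

So (13) holds for small $r$, and the proof of Proposition 1(i) applies.

In the second case, suppose that a ray emerges. Then $W\le\lambda_*-k/s^2$ for small $r$, with some $k>\kappa_*$. Hence $dU\le f(U,\lambda_*)\,ds\le0$, and by (10) $U$ has a finite limit at the centre. This limit is $U_*$, because $f(\cdot,\lambda_*)<0$ elsewhere and $s\to-\infty$.

Thus $z=U_*-U$ is non-negative and tends to $0$. Fix $k_1\in(\kappa_*,k)$. By (18), $dz\ge(k/s^2+z^2/4k_1)\,ds$ for small $r$. The function $v=|s|z\ge0$ then obeys

$$dv\ge\Big(k-v+\frac{v^2}{4k_1}\Big)\frac{ds}{|s|}\ge(k-k_1)\frac{ds}{|s|}.$$

This gives $v\to-\infty$ as $r\to0$, a contradiction. $\Box$

As an example, take $w=\lambda_*-k/s^2$ in (16). Both $Mw$ and $Mw_s$ are $C^3$ functions of $M^{1/3}$ up to the centre, with third order Taylor polynomials independent of $k$. By (16) and (17), the same is true of $\rho$ as a function of $r$. Yet the singularity is naked for $k<\kappa_*$ and covered for $k>\kappa_*$. So in the critical case left out of [9], the first three derivatives of a $C^3$ density do not determine the outcome. The equality case stated in [10] needs more regularity.

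We now return to the data considered in [7].

**Proposition 3.** *Consider regular data given near the centre by convergent series $M=\sum_{i\ge3}M_ir^i$ and $E=\sum_{j\ge2}E_jr^j$. Then $\lambda_0=\lim_{r\to0}\lambda$ exists in $[0,\infty]$, and the singularity is naked if and only if $\lambda_0\ge\lambda_*$. If $M_3=0$, it is always naked.*

**Proof.** Let $M_3>0$. Then $h=\sqrt{m+E/r^2}$ is analytic in $r^{1/2}$, and so is $t_c=T(m,h)$. Hence either $\lambda\to\infty$ or $\lambda=\lambda_0+O(r^{1/2})$. Proposition 1 decides the cases $\lambda_0\ne\lambda_*$. If $\lambda_0=\lambda_*$, then $\kappa(r)\to0$ and Proposition 2 applies.

Let $M_3=0$, so that $m\sim m_nr^n$ with $n\ge1$ and $m_n>0$. Since $T\to\infty$ as $(m,h)\to0$, while $t_0$ is finite, we must have $E_2>0$. With $q=E/r^2$ and $z=m/q$, equation (3) gives

$$t_c=q^{-1/2}\big(\sqrt{1+z}-z\operatorname{arcsinh}z^{-1/2}\big)=q^{-1/2}-(C+o(1))\,r^n\ln(1/r),\qquad C>0 .$$

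Because $t_c\ge t_0$, the analytic function $q^{-1/2}-E_2^{-1/2}$ must have a positive leading term of some order $j<n$. Then $\lambda$ grows like $r^{j-n-3}$, and $\lambda_0=\infty$. $\Box$

For example, $M=r^7$ and $E=r^2-r^4$ are regular LTB data on a small ball. They are not centrally homogeneous, and they produce a naked curvature singularity. Such data have $rE/M\to\infty$ and were excluded by assumption in [7]. The necessity of central homogeneity found there does not survive the removal of that assumption.

When $M_3>0$ and $\lambda_0$ is finite, the parameter $\Theta_{u_0}$ in Lemma 5 of [7] equals $M_3^{3/2}\lambda_0$. Of the two intervals listed in that lemma, only the upper one gives naked singularities, in agreement with [5,9]. Proposition 3 adds its endpoint.

Nolan and Debnath [18] do not assume (R4). Without it a criterion of the same kind holds, with constants that we do not claim to be optimal.

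**Proposition 4.** *Assume only (R1)–(R3). The singularity is naked if $\underline\lambda>72$, and covered if $\underline\lambda<2/3$.*

**Proof.** An emerging ray has $t>t_0$ and $x>1$ near the centre, so (4) gives $\underline\lambda\ge2/3$. With Lemma 1(b), this proves the second statement.

For the first, (R3) gives $R'+R\mu'<2R'$. Along a ray at fixed $\mathbf n$,

$$\frac{dR}{dt}=\frac{R'\sqrt{1+E}}{R'+R\mu'}-\sqrt{E+x^{-2}}\ \ge\ \frac12-\frac1x-O(r).$$

Choose $x_1>3$ with $6x_1^2+\frac23x_1^3<\underline\lambda$. For small $r$, equation (4) forces $x>x_1$ wherever $6R=t-t_0$, and there $dR/dt>1/6$. So a ray that meets $t=t_0$ at $r_0>0$ keeps $6R>t-t_0$ up to a fixed small radius $r_1$. But by (4), the point of that shell with $x=3$ has $t-t_0>54M=6R$. The ray through this point therefore emerges. $\Box$

In particular, let $m$ and $h$ be smooth and even in $r$, with $m(0)>0$. Then $\lambda$ tends to $\infty$ or to $0$. So, whatever the dipole, the singularity is naked exactly when $t_c''(0)>0$. For a $C^2$ metric, Lemma 1(c) supplies the emerging null geodesic sought in [18].

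Finally we turn to genericity, for LTB models. Let $\mathcal B\subset\mathbb R^3$ be the closed ball of radius $r_d$. Let $X$ be the space of radial functions in $C^k(\mathcal B)$, or in $H^\sigma(\mathcal B)$ with $\sigma>3/2$. We describe the data by the initial density and the initial rate of volume contraction,

$$\rho=3m+rm',\qquad\theta=3h+rh' .$$

Let $\mathcal I_X$ be the set of $(\rho,\theta)\in X^2$ such that $\rho>0$, $h>0$ and $r^2m<1$ on $\mathcal B$, and $t_c$ is non-decreasing. These data are regular by Section 3. The set $\mathcal I_X$ is closed in an open subset of $X^2$, so it is a Baire space.

**Proposition 5.** *(a) Let $X=C^0$, $C^1$ or $H^\sigma$ with $3/2<\sigma\le7/2$. The data with a covered singularity contain a dense $G_\delta$ subset of $\mathcal I_X$. The data with a naked singularity are dense but meagre. For an open dense set of data, no emerging causal curve reaches the surface of the cloud outside the horizon.*

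*(b) Let $X=C^k$ with $k\ge2$, or $H^\sigma$ with $\sigma>7/2$. The data with a naked singularity contain an open dense subset of $\mathcal I_X$.*

For smooth data, the content of (b) goes back to [2,3].

**Proof.** Each $X$ is a Banach algebra of continuous functions, on which composition with smooth maps is continuous. The dilations $g\mapsto g(v\,\cdot)$, $0<v\le1$, are uniformly bounded and strongly continuous on $X$. Let $Z=\{g\in X: rg'\in X\}$, with the graph norm. Then $3+r\partial_r:Z\to X$ is an isomorphism, with inverse $g\mapsto\int_0^1v^2g(v\,\cdot)\,dv$.

Hence $m$, $h$ and $t_c=T(m,h)$ lie in $Z$ and depend continuously on the data. Since $\partial_hT<0$, we can solve smoothly for $h$ in terms of $m$ and $t_c$. So any $Z$-small change of $t_c$ is produced by an $X$-small change of $\theta$ at fixed $\rho$. It therefore suffices to approximate $g=t_c$ in $Z$ by suitable non-decreasing functions.

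*Smoothing.* A slight dilation lets us assume that $g$ is defined on a larger ball. Convolve it with a mollifier $\psi_\epsilon$, where $\psi$ is radial and non-increasing. Then

$$\mathbf y\cdot\nabla(\psi_\epsilon*g)=\psi_\epsilon*(\mathbf y\cdot\nabla g)+(\operatorname{div}(\mathbf y\psi))_\epsilon*g .$$

The last kernel has integral zero, so $\psi_\epsilon*g\to g$ in $Z$. With $\bar{\mathbf y}$ the reflection of $\mathbf y$ in the plane $y_1=0$,

$$(\psi_\epsilon*g)'(r)=\int_{y_1>0}\big[\psi_\epsilon(r\mathbf e_1-\mathbf y)-\psi_\epsilon(r\mathbf e_1-\bar{\mathbf y})\big]\,g'(|\mathbf y|)\frac{y_1}{|\mathbf y|}\,d\mathbf y\ \ge0 .$$

So we may take $g$ smooth on $\mathcal B$ and non-decreasing.

*Naked data.* For $t_c=g+\epsilon r^2$ we have $t_c''(0)>0$, so $\lambda\to\infty$. By Proposition 1(i), naked data are dense for every $X$. In case (b), $X$ embeds in $C^2$, so the condition $t_c''(0)>0$ is also open. This proves (b).

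*Covered data.* Let $\chi$ be a smooth non-increasing cut-off equal to $1$ near $0$. The function

$$g_\epsilon=g(0)+(1-\chi(r/\epsilon))\,(g-g(0))$$

is non-decreasing and constant near the centre. Since $g$ is smooth and radial, $g-g_\epsilon=\epsilon^2G_\epsilon(\mathbf y/\epsilon)$ with $G_\epsilon$ bounded in $C_c^\infty$. The $Z$-norm of this difference is $O(\epsilon^{2-k})$ for $X=C^k$, and $O(\epsilon^{7/2-\sigma})$ for $X=H^\sigma$. Thus $g_\epsilon\to g$ if $k\le1$ or $\sigma<7/2$.

If $\sigma=7/2$, the $g_\epsilon$ are bounded in the Hilbert space $Z$ and converge uniformly, so they converge weakly. By Mazur's lemma, finite convex combinations of them converge in norm. These are again non-decreasing and constant near the centre.

So in case (a), data with $t_c$ constant near the centre are dense. They belong to each of the open sets

$$\mathcal G_n=\{\lambda(r)<1/n\ \text{ for some } 0<r<1/n\}.$$

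On the dense $G_\delta$ set $\bigcap_n\mathcal G_n$ we have $\underline\lambda=0$, and the singularity is covered by Proposition 1(ii).

The same dense data belong to the open set in which some shell $r_1>0$ reaches $R=M$ before the time $t_0$. For data in this set, suppose that an emerging causal curve reached a point with $r=r_d$ and $R>M$. By Lemma 1, the ray through that point would have $t>t_0$ and $R>M$ at $r_1$, which is impossible. $\Box$

## 5. Conclusions

For dust without shell crossing, the visibility of the central singularity is governed by the ratio of the collapse delay to the enclosed mass. Proposition 1 determines, up to boundary cases, what the upper and lower limits of this ratio imply. Proposition 2 refines the test at the critical value. Neither requires an expansion of the data, and both hold unchanged in Szekeres models with bounded dipole.

For the power series data of [7], the outcome is decided by the single condition $\lambda_0\ge\lambda_*$. Central homogeneity is not needed, since every regular series with zero central density gives a naked singularity.

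The remark in [7] that stability depends on the class of perturbations now has a quantitative form. Naked singularities are stable and generic above $H^{7/2}$. At and below this index, an arbitrarily small change of the velocity alone covers them, with the density unchanged and no shell crossing introduced.

The genericity statements are relative to data without shell crossing. Whether the same threshold governs the developments with thin shells constructed in [13] is not decided here. The optimal constants for unbounded dipoles also remain open.
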